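\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Ricq}{\Ric^{\mathrm q}}
\newcommand{\scalq}{\scal^{\mathrm q}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\nrm}[1]{\lVert\xi_{#1}\rVert^2}
\newcommand{\Nt}{\widetilde\nabla}
\newcommand{\alt}{\tilde{\mathbf a}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
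\newcommand{\LE}{\Lambda^2_0E}
\newcommand{\bff}{\mathbf f}
\newcommand{\bph}{\boldsymbol\varphi}
\newcommand{\T}{\checkmark}

\begin{document}

\title{\bfseries Separation of Variables for the Curvature of Almost
Quaternion-Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent\textbf{Abstract.} Mart\'\i n Cabrera and Swann
tabulated the contributions of the intrinsic torsion of an
$Sp(n)Sp(1)$-structure, and of its derivative, to the components of the
Riemannian curvature. We give a direct derivation in which the two factors of
the structure group are treated separately, so that the quadratic entries
reduce to dot products of vectors of length three. Several entries of the
original tables need correction. We prove the corrected theorem for every
$n\geqslant2$, including all exceptions in low dimensions.\par}

\tableofcontents

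\section{Introduction}

The intrinsic torsion $\xi$ of a Riemannian $G$-structure controls the part of
the curvature tensor $R$ that takes values in $\fg^\perp$, see for example
\cite{CS,FLMS}. One may then ask which components of $\xi$ affect which
components of $R$. For almost Hermitian manifolds the curvature was decomposed
by Tricerri \& Vanhecke \cite{TV}, and the question was studied by Falcitelli
et al.~\cite{FFS}.

For $G=Sp(n)Sp(1)$ the torsion has six components \cite{Sw}, so there are six
derivative terms and twenty-one quadratic terms. The main theorem of
Mart\'\i n Cabrera \& Swann \cite[Theorem~6.10]{MS} lists the curvature
components to which each term contributes. Their argument describes these
components by means of two operators on the space of curvature tensors, and
extracts formul\ae\ for two Ricci tensors from contractions of the identities
$d^2\omega_A=0$. The tables are then stated as the outcome of these and related
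formul\ae. We know of no other derivation. Related results are the integral
formula of Bor \& Hern\'andez Lamoneda \cite{BH} and, for closed four-forms in
dimension eight, the work of Witt \cite{Wi} and Fowdar \cite{Fo}.

Our aim is a simpler proof, in which every entry can be checked by hand. The
complexified tangent space is a product $E\otimes H$. The quadratic part of the
structure equation is a sum of three terms, each the product of a tensor on $E$
and a tensor on $H$. Its components are therefore dot products of triples
computed on $E$ with triples computed on $H$, and one test pair suffices for
each pair of modules. We need neither the identities $d^2\omega_A=0$, nor the
two operators, nor expressions for the trace-free Ricci tensor. No result of
\cite{MS} is used.

The theorem is not correct exactly as printed in \cite{MS}. For $n\geqslant5$,
seven ticks must be removed, four must be added, and four directions in the
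scalar column must be changed. Further ticks disappear for $n=2,3,4$.
Theorem~\ref{thm:main} is the corrected statement. It has the same scope as the
original: both implications, the double ticks and the scalar directions. The
differences are listed in Remark~\ref{rem:diff}.

After fixing notation in \S\ref{sec:prelim}, we find maps that detect the
curvature components in \S\ref{sec:decomp}. The variables are separated in
\S\ref{sec:torsion} and the theorem is read off in \S\ref{sec:curv}. The
$E$-$H$ formalism is that of Salamon \cite{Sa}. Testing equivariant maps on
extremal weight vectors is a standard device; Conti \cite{Co} uses it in a
related geometry.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $n\geqslant2$ and
\[
  c=1/n .
\]
Let $\cV=\mathbb R^{4n}$ carry its standard inner product and complex
structures $I,J,K$, and put $\omega_A(X,Y)=\inp X{AY}$. Sums over $A$ run over
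$I,J,K$, and a repeated $e_i$ is summed over an orthonormal basis. Spaces are
identified with their duals. We write $\Lambda^2\cV=\fg+\fm$, where $\fg$ is
the Lie algebra of $G=Sp(n)Sp(1)$ and $\fm=\fg^\perp$. The projection to $\fm$
is
\begin{equation}\label{eq:m}
  4\sigma_\fm=3\sigma-\sum_A\sigma(A\cdot,A\cdot)
  +c\sum_A\sigma(e_i,Ae_i)\,\omega_A .
\end{equation}

Multiplicities are unchanged by complexification, so we complexify freely, and
we often omit tensor signs. Then $\cV=EH$, where $(E,\omega)$ and
$(H,\epsilon)$ are symplectic spaces of dimensions $2n$ and $2$, and
\[
  \inp{xh}{yk}=\omega(x,y)\epsilon(h,k),\qquad
  \fg=S^2E+S^2H,\qquad \fm=\LE\,S^2H .
\]
The complex structures act on $H$, where
\begin{equation}\label{eq:casimir}
  \sum_AAh\otimes Ak=h\otimes k-2\,k\otimes h .
\end{equation}

Let $u_i,u_{\bar i}$ be a symplectic basis of $E$ with dual basis
$\theta_i,\theta_{\bar i}$. Strings of indices denote tensor products and
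square brackets denote wedge products. Thus
$\theta_{1[12]}=\theta_{112}-\theta_{121}$. Put
$\varpi_r=\sum_{i\leqslant r}\theta_{[i\bar i]}$, so that $\omega=\varpi_n$. On
$H$ we write $\epsilon=\alpha\wedge\beta$.

The trace of a bilinear form $\eta$ on $E$ is
$\tr\eta=\sum_i\bigl(\eta(u_i,u_{\bar i})-\eta(u_{\bar i},u_i)\bigr)$, and
similarly on $H$. The trace over slots $i$ and $j$ is $\tr_{ij}$. Arguments may
be written as subscripts, and a repeated subscript $i$ or $j$ then denotes this
trace, taken in order of appearance. For instance
$\phi_j\omega_{xj}=\phi(x)$. We write $\eta^\top$ for the transpose of $\eta$,
$\eta^s$ for its symmetric part and $\eta^a$ for its \emph{trace-free} skew
part.

Let $U^\lambda$ and $V^\lambda$ be the irreducible modules of $GL(E)$ and
$Sp(E)$ with highest weight $\lambda$, with $V^\lambda=0$ if $\lambda$ has more
than $n$ parts, and put $K=V^{21}$. We use the following standard
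decompositions \cite{FH}:
\begin{gather*}
  S^2(S^2E)=S^4E+U^{22},\qquad S^2(\Lambda^2E)=\Lambda^4E+U^{22},\qquad
  \Lambda^2(\Lambda^2E)=U^{211},\\
  S^2E\otimes\Lambda^2E=U^{31}+U^{211},\qquad
  \Lambda^4(EH)=U^{22}+U^{211}S^2H+\Lambda^4E\,S^4H,\\
  U^{22}=V^{22}+\LE+\mathbb C,\qquad U^{31}=V^{31}+S^2E,\qquad
  U^{211}=V^{211}+S^2E+\LE,\\
  \Lambda^4E=\Lambda^4_0E+\LE+\mathbb C,\qquad
  E\otimes\LE=\Lambda^3_0E+K+E,
\end{gather*}
except that $\Lambda^4E=\mathbb C$ for $n=2$. We also use Weyl's theorem that
equivariant maps between tensor powers of $E$ are generated by permutations,
traces and multiplication by $\omega$. The next fact is classical,
cf.~\cite{PRV}.

\begin{lemma}\label{lem:cyclic}
  If $U$ and $U'$ are irreducible modules, $t\in U$ is a highest weight vector
  and $s\in U'$ is a lowest weight vector, then $t\otimes s$ generates
  $U\otimes U'$.
\end{lemma}

\begin{proof}
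  Raising operators kill $t$, so they produce $t\otimes U'$. The translates of
  this space span $U\otimes U'$.
\end{proof}

\section{Decomposition of curvature}
\label{sec:decomp}

Let $\cR\subset S^2(\Lambda^2\cV)$ be the kernel of the wedge product, that is,
the space of curvature tensors. Put $\cP=\Lambda^2\cV\otimes\fm$ and let
$\pi\colon\cR\to\cP$ project the last two slots to $\fm$. The decompositions
above give
\begin{align*}
  \cR&=S^2(\Lambda^2\cV)-\Lambda^4\cV
  =S^4E+U^{22}+\Lambda^4E+(U^{31}+U^{211})S^2H+U^{22}S^4H,\\
  \cP&=(U^{31}+U^{211}-S^2E)S^2H
  +(U^{22}+U^{211}+\Lambda^4E-\Lambda^2E)(\mathbb C+S^2H+S^4H).
\end{align*}
Besides $S^4E$ and two trivial summands, $\cR$ therefore contains ten types of
module. The types $\LE$ and $S^2ES^2H$ occur twice, except that $\LE$ occurs
once for $n=2$. The types
\[
  \LE S^2H,\quad V^{211}S^2H,\quad \LE S^4H,\quad V^{22},\quad\Lambda^4_0E,
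  \quad V^{31}S^2H,\quad V^{22}S^4H,\quad S^4H
\]
occur once. The first three in this list have larger multiplicity in $\cP$, and
we call them \emph{ambiguous}. Each of the other seven types has the same
multiplicity in $\cP$ as in $\cR$.

The following result is due to Alekseevskii \cite{Al}; the argument follows the
approach of \cite{Sa}.

\begin{proposition}\label{prop:ker}
  The kernel of $\pi$ is the sum of $S^4E$ and one trivial module.
\end{proposition}

\begin{proof}
  By pair symmetry, it is the kernel of the wedge product on
  \[
    S^2\fg=S^4E+U^{22}+S^2ES^2H+S^4H+\mathbb C .
  \]
  On $S^2(S^2E)$ the wedge product is non-zero and $GL(E)$-equivariant. It
  kills $S^4E$, which is absent from $\Lambda^4\cV$, so it is injective on
  $U^{22}$. The form $\sigma=\sum_iu_ih\wedge u_{\bar i}h$ lies in $S^2H$. As
  $n\geqslant2$, both $\sigma\wedge\sigma$ and $u_1h\wedge u_1k\wedge\sigma$
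  are non-zero for independent $h,k$. So the wedge product is injective on
  $S^4H$ and on $S^2ES^2H$. The non-trivial irreducible summands of $S^2\fg$
  are inequivalent, and hence the kernel is no larger than stated. Finally,
  $\cR$ has two trivial summands and $\cP$ has one.
\end{proof}

Let $\Pi\colon\cP\to(\ker\pi)^\perp$ be the inverse of $\pi$ on $\pi\cR$ and
zero on $(\pi\cR)^\perp$. For $P\in\cP$ we have $\inp P{\pi R}=\inp PR$. Hence
$\Pi$ has the same kernel as the orthogonal projection $\pr\colon\cP\to\cR$,
which is given by
\begin{equation}\label{eq:pr}
  6(\pr P)_{1234}=2P_{1234}+2P_{3412}-P_{2314}-P_{2431}-P_{1423}-P_{3124}.
\end{equation}
We will never need to compute $\Pi$ itself.

As in \cite{MS}, the trivial components and the component in $\LE S^2H$ are
recovered instead from
\[
  \Ric(X,Y)=R(X,e_i,Y,e_i),\qquad \Ricq(X,Y)=\sum_AR(X,e_i,AY,Ae_i)
\]
and their traces $\scal$ and $\scalq$. For $P\in\cP$, let $\lambda(P)$ be the
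$\fm$-component of the bilinear form
\begin{equation}\label{eq:lambda}
  (X,Y)\longmapsto4P(e_i,Y,e_i,X)+\tfrac12\sum_AP(e_i,Ae_i,AY,X).
\end{equation}
Let $R_1$ be the tensor of constant curvature one, and put
\[
  R_2=\sum_A(6\,\omega_A\otimes\omega_A-\omega_A\wedge\omega_A),\qquad
  a=R_2+6R_1,\qquad b=R_2-6R_1 .
\]

\begin{lemma}\label{lem:ricci}
  Let $R\in\cR$.
  \begin{enumerate}
  \item[(i)] $4\,\pi R(X,e_i,Y,e_i)=3\Ric(X,Y)-(1+2c)\Ricq(X,Y)$.
  \item[(ii)] $\lambda(\pi R)=2c\,(\Ricq)_\fm$, and this determines the
    component of $R$ in $\LE S^2H$.
  \item[(iii)] $\inp Ra=12(\scalq+\scal)$ and $\inp Rb=12(\scalq-\scal)$. The
    $G$-invariant part of $R$ is
    \[
      \frac{\scalq+\scal}{96n(2n+1)}\,a+\frac{\scalq-\scal}{192n(n-1)}\,b .
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $r_A=\frac12R(\cdot,\cdot,e_i,Ae_i)$. The Bianchi identity gives
  \begin{equation}\label{eq:ricq}
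    \Ricq(X,Y)=\sum_Ar_A(X,AY),
  \end{equation}
  and (i) follows from \eqref{eq:m}.

  By (i), the first term of \eqref{eq:lambda} has $\fm$-component
  $(1+2c)(\Ricq)_\fm$. The second term is $-\sum_A(r_A)_\fm(X,AY)$. Its
  $\fm$-component is $-(\Ricq)_\fm$, since $\fg\otimes S^2H$ does not contain
  $\fm$. It remains to find one $R$ with $(\Ricq)_\fm\ne0$. Take unit vectors
  $X$ and $Y\perp\mathbb HX$, and let $R=\sigma\otimes\sigma$ with
  $\sigma=X\wedge(IX+Y)$. Then $\Ricq=\sigma(\cdot,I\cdot)$ has skew part
  $-\frac12(X\wedge IY+IX\wedge Y)\in\fm$.

  For (iii), note that $\inp R{R_1}=2\scal$ and $\inp R{R_2}=12\scalq$. The
  pair $(\scal,\scalq)$ equals $4n(4n-1,3)$ for $R_1$ and $24n(3,4n-1)$ for
  $R_2$. So it equals $48n(2n+1)(1,1)$ for $a$ and $96n(n-1)(-1,1)$ for $b$.
\end{proof}

Let $W$ be one of the ten types. We say that a submodule $\mathcal S$ of $\cP$
\emph{contributes $k$ times} to $W$ if $W$ has multiplicity $k$ in
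$\Pi\mathcal S$. For $W=\LE S^2H$ we use $\lambda\mathcal S$ in place of
$\Pi\mathcal S$.

To compute this number, write $\alt N(X,Y)=N(X,Y)-N(Y,X)$. The space $\cP$ is
spanned by the tensors $\alt(f\otimes\varphi)$ with
\[
  f\in E\otimes E\otimes\LE,\qquad \varphi\in H\otimes H\otimes S^2H .
\]
The four components of $\varphi$, in $\mathbb C$, $S^2H$, $S^2H$ and $S^4H$,
are the polynomials
\[
  \varphi_0=\tr\tr_{13}\varphi,\quad
  \varphi_\epsilon=(\tr_{12}\varphi)(h,h),\quad
  \varphi_2=(\tr_{13}\varphi+\tr_{23}\varphi)(h,h),\quad
  \varphi_4=\varphi(h,h,h,h).
\]
The traces of $f$ are
\[
  \rho=(\tr_{12}f)^a,\qquad \Sigma=\tr_{13}f+\tr_{23}f,\qquad
  \Delta=\tr_{13}f-\tr_{23}f,\qquad f_0=\tr\tr_{13}f=-\tr\tr_{23}f .
\]
Its other components are functions of vectors $x,y,z,w$ spanning an
\emph{isotropic} subspace. For $f=\phi\otimes\psi\otimes\sigma$, with $\sigma$
a two-form, they are
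\begin{align*}
  f_{22}&=(\phi\wedge\psi)(x,y)\,\sigma(x,y),&
  f_{31}&=\phi(x)\psi(x)\,\sigma(x,y),\\
  f_\wedge&=(\phi\wedge\psi\wedge\sigma)(x,y,z,w),&
  f_\pm&=\bigl((\phi(x)\psi\pm\psi(x)\phi)\wedge\sigma\bigr)(x,y,z).
\end{align*}
Each of these evaluates $f$ on a highest weight vector for the isotropic flag
given by $x,y,\dots$. They are therefore the projections to $V^{22}$, $V^{31}$,
$\Lambda^4_0E$ and the two copies of $V^{211}$.

\begin{lemma}\label{lem:detect}
  The following expressions define equivariant maps $\cP\to W$ by their values
  on $\alt(f\otimes\varphi)$:
  \[
  \begin{array}{ll@{\qquad\qquad}ll}
    \LE:&\rho\,\varphi_0\ \text{ and }\ \Delta^a\varphi_0&
      V^{22}:&f_{22}\varphi_0\\
    S^2ES^2H:&\Delta^s\varphi_2\ \text{ and }\ \Sigma^s\varphi_\epsilon&
      V^{22}S^4H:&f_{22}\varphi_4\\
    \LE S^2H:&\Sigma^a\varphi_\epsilon+(\Delta^a-\frac12\rho)\varphi_2&
      \Lambda^4_0E:&f_\wedge\varphi_0\\
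    \LE S^4H:&(\Delta^a+\rho)\varphi_4&
      V^{31}S^2H:&f_{31}\varphi_\epsilon\\
    S^4H:&f_0\varphi_4&
      V^{211}S^2H:&f_+\varphi_\epsilon-2f_-\varphi_2 .
  \end{array}
  \]
  The number of times that $\mathcal S$ contributes to $W$ is the number of
  linearly independent maps among the restrictions to $\mathcal S$ of those
  listed for $W$.
\end{lemma}

\begin{proof}
  Each expression changes sign when the first two slots of both $f$ and
  $\varphi$ are exchanged, so it is defined on $\cP$. If $W$ is not ambiguous,
  then $\Pi$ is an isomorphism on the isotypic component of $W$, by
  Proposition~\ref{prop:ker}. In this case the listed maps span all equivariant
  maps $\cP\to W$; for $\LE$ and $S^2ES^2H$ this is Weyl's theorem.

  For the ambiguous types, put $P=\alt(f\otimes\varphi)$ and choose $\tilde h$
  with $\epsilon(h,\tilde h)=1$. Let $\varphi^{(i)}$ be the value of $\varphi$
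  with $\tilde h$ in slot $i$ and $h$ elsewhere. Then
  $(\tr_{ij}\varphi)(h,h)=\varphi^{(j)}-\varphi^{(i)}$, so
  \[
    \varphi_\epsilon=\varphi^{(2)}-\varphi^{(1)},\qquad
    \varphi_2=2\varphi^{(3)}-\varphi^{(1)}-\varphi^{(2)} .
  \]
  At $(Y,X)=(xh,yh)$ the first term of \eqref{eq:lambda} is
  $2\Sigma\varphi_\epsilon+2\Delta\varphi_2$. By \eqref{eq:casimir} the second
  is $-(\tr_{12}f)\varphi_2$. So the map listed for $\LE S^2H$ is a non-zero
  multiple of $\lambda$.

  The two remaining types occur once in $\cR$, so it is enough to show that
  their maps factor through $\pr$. Restrict \eqref{eq:pr} to $Eh$ and apply
  $\tr_{12}$. Modulo $\omega$, the result is $\frac23(\rho+\Delta^a)\varphi_4$.

  Finally, evaluate \eqref{eq:pr} on $(xh,x_1\tilde h,x_2h,x_3h)$ and take half
  the alternating sum over the orderings $(x_1,x_2,x_3)$ of $(x,y,z)$. Let
  $f^{(i)}$ be the corresponding sum for $f$, with the fixed $x$ in slot $i$.
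  Then $f_\pm=f^{(1)}\pm f^{(2)}$. Also $2f^{(3)}=-f_-$, because the full
  alternation of $f$ vanishes on $(x,x,y,z)$. The terms of \eqref{eq:pr} give
  \[
    2\bigl(f^{(1)}\varphi^{(2)}-f^{(2)}\varphi^{(1)}\bigr)
    +4f^{(3)}\varphi^{(3)}
    -2f^{(3)}\bigl(\varphi^{(1)}+\varphi^{(2)}\bigr)-2f_-\varphi^{(3)}
    =f_+\varphi_\epsilon-2f_-\varphi_2 .\qedhere
  \]
\end{proof}

\section{Intrinsic torsion}
\label{sec:torsion}

Let $M$ be an almost quaternion-Hermitian manifold, that is, a $4n$-manifold
with a $G$-structure, and let $\nabla$ be its Levi-Civita connection. The
minimal connection $\Nt=\nabla+\xi$ is the $G$-connection for which each
$\xi_X$ lies in $\fm$. Its torsion is $\xi_XY-\xi_YX$. With the convention
$R_{X,Y}=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$, substituting $\nabla=\Nt-\xi$
gives
\begin{equation}\label{eq:R}
  R_{X,Y}=\widetilde R_{X,Y}+\alt(\Nt\xi)_{X,Y}+\xi_{\xi_XY-\xi_YX}
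  -[\xi_X,\xi_Y].
\end{equation}
The curvature $\widetilde R$ of $\Nt$ takes values in $\fg$. Hence
\begin{equation}\label{eq:structure}
  \pi R=\alt(\Nt\xi)+Q(\xi,\xi),\qquad
  Q(\xi,\xi)_{X,Y}=\xi_{\xi_XY-\xi_YX}-[\xi_X,\xi_Y]_\fm ,
\end{equation}
where $Q$ is symmetric and bilinear.

The tensor $\inp{\xi_XY}Z$ lies in
\[
  (E\otimes\LE)\otimes(H\otimes S^2H)=(\Lambda+K+E)(S^3H+H),\qquad
  \Lambda=\Lambda^3_0E .
\]
Its components are written $\xi_{UF}$, with the index $3$ standing for
$\Lambda$ or for $S^3H$. The module $\Lambda$ consists of the trace-free
three-forms, and $K$ of the trace-free tensors with zero cyclic sum. The
summand $E$ consists of the tensors
\[
  s^\phi_{xyz}=\omega_{xy}\phi_z-\omega_{xz}\phi_y+c\,\phi_x\omega_{yz},
  \qquad\text{for which}\quad \tr_{12}s^\phi=m\phi,\quad m=2n-1-c .
\]
In the second factor, $S^3H$ consists of the symmetric tensors and $H$ of those
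with zero cyclic sum.

The next lemma is the separation of variables on which the proof rests.

\begin{lemma}\label{lem:sep}
  For $t,s\in E\otimes\LE$ and $p,q\in H\otimes S^2H$, define triples of
  tensors by
  \begin{align*}
    \bff(x,y,z,w)&=\bigl(t_{jzw}s_{xyj},\ \ -t_{xyj}s_{jzw},\ \
      t_{xzj}s_{ywj}-t_{xwj}s_{yzj}-c\,t_{xij}s_{yij}\,\omega_{zw}\bigr),\\
    \bph(h,k,l,l)&=\bigl(p_{jll}q_{hkj},\ \ -p_{hkj}q_{jll},\ \
      -p_{hlj}q_{klj}\bigr).
  \end{align*}
  Then $2Q(t\otimes p,s\otimes q)=\alt(\bff\cdot\bph)$, where $\bff\cdot\bph$
  is the sum of the tensor products of corresponding entries.
\end{lemma}

\begin{proof}
  Put $\xi=t\otimes p$ and $\zeta=s\otimes q$. Then $2Q(\xi,\zeta)$ is $\alt$
  applied to $\xi_{\zeta_XY}+\zeta_{\xi_XY}-[\xi_X,\zeta_Y]_\fm$. Write
  $t_{xyz}=\omega(t_xy,z)$ and $p_{hkl}=\epsilon(p_hk,l)$, so that
  $\xi_{xh}=t_x\otimes p_h$. For $X=xh$ and $Y=yk$, the first two terms are
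  $t_{s_xy}\otimes p_{q_hk}$ and $s_{t_xy}\otimes q_{p_hk}$. Using braces for
  anticommutators, we have
  \[
    2[\xi_X,\zeta_Y]=\{t_x,s_y\}\otimes[p_h,q_k]+[t_x,s_y]\otimes\{p_h,q_k\}.
  \]
  The last term lies in $\fg$, since $\{p_h,q_k\}$ is a scalar. Thus
  $-[\xi_X,\zeta_Y]_\fm$ is the product of the trace-free part of
  $\{t_x,s_y\}$ with $-\frac12[p_h,q_k]$. Lowering an index gives the stated
  triples.
\end{proof}

The maps of Lemma~\ref{lem:detect} are applied to triples entry by entry. The
term $\xi_{UF}\odot\xi_{U'F'}$ has $(t,s)\in U\times U'$ and
$(p,q)\in F\times F'$, and we treat the two factors in turn.

\begin{lemma}\label{lem:H}
  For suitable generators $p\otimes q$ of $F\otimes F'$, the components of
  $\bph$ are as follows, up to non-zero factors. In each row,
  $\varphi_\epsilon$ and $\varphi_2$ have the same factor.
  \[
  \begin{array}{ccccc}
    \toprule
    (F,F')&\varphi_0&\varphi_\epsilon&\varphi_2&\varphi_4\\
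    \midrule
    (3,3)&(2,-2,1)&(0,0,-1)&(-2,-2,0)&(1,-1,-1)\\
    (H,H)&(1,-1,2)&(3,3,-2)&(2,2,0)&0\\
    (3,H)&0&(3,0,1)&(-1,2,-3)&(1,2,-1)\\
    (H,3)&0&(0,3,1)&(2,-1,3)&(2,1,1)\\
    \bottomrule
  \end{array}
  \]
  The factor for $\varphi_0$ is $\frac12\inp pq$ in the first row and
  $-\frac12\inp pq$ in the second, where $\inp pq$ is the full contraction.
\end{lemma}

\begin{proof}
  Highest and lowest weight vectors are $\alpha\alpha\alpha$ and
  $\beta\beta\beta$ in $S^3H$, with contraction $1$. In $H$ they are
  $\alpha\alpha\beta+\alpha\beta\alpha-2\beta\alpha\alpha$ and
  $2\alpha\beta\beta-\beta\alpha\beta-\beta\beta\alpha$, with contraction $6$.
  Take $p$ highest and $q$ lowest, as in Lemma~\ref{lem:cyclic}. With the last
  two slots written as a quadratic form after the tensor sign, the triples
  $\bph$ for the first three rows are
  \begin{gather*}
    \bigl(\beta\beta\otimes\alpha^2,\ \ -\alpha\alpha\otimes\beta^2,\ \
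      -\alpha\beta\otimes\alpha\beta\bigr),\\
    2\bigl((2\alpha\beta-\beta\alpha)\otimes\alpha\beta
      -\beta\beta\otimes\alpha^2,\ \
      (\alpha\beta-2\beta\alpha)\otimes\alpha\beta
      +\alpha\alpha\otimes\beta^2,\qquad\qquad\\
      \hspace{7cm}2\beta\alpha\otimes\alpha\beta-\alpha\alpha\otimes\beta^2
      -\beta\beta\otimes\alpha^2\bigr),\\
    \bigl((2\alpha\beta-\beta\alpha)\otimes\alpha^2,\ \
      2\alpha\alpha\otimes\alpha\beta,\ \
      \alpha\beta\otimes\alpha^2-2\alpha\alpha\otimes\alpha\beta\bigr).
  \end{gather*}
  For a term $\kappa\kappa'\otimes\sigma$ we have
  $\varphi_4=\kappa\kappa'\sigma$ and
  $\varphi_\epsilon=\tr(\kappa\otimes\kappa')\sigma$, while $\varphi_2$ is half
  the Jacobian of $(\kappa\kappa',\sigma)$ with respect to $(\alpha,\beta)$.
  The value of $\varphi_0$ is $1$ on $\alpha\alpha\otimes\beta^2$ and
  $\beta\beta\otimes\alpha^2$, is $-\frac12$ on $\alpha\beta\otimes\alpha\beta$
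  and $\beta\alpha\otimes\alpha\beta$, and is zero on the other monomials. This
  gives three rows.

  Exchanging $p$ and $q$ exchanges the first two entries of $\bph$, and
  replaces the third entry $\varphi(h,k,l,l)$ by $-\varphi(k,h,l,l)$. This
  gives the last row.
\end{proof}

\begin{lemma}\label{lem:E}
  For $(U,U')=(\Lambda,\Lambda)$, $(\Lambda,K)$ or $(K,K)$, let $t\otimes s$ be
  the generator chosen in the proof below. For $U'=E$, let $t$ and $s$ be
  arbitrary.
  \begin{enumerate}
  \item[(i)] Up to non-zero factors, the same for $f_+$ and $f_-$, the triples
    in Table~\ref{tab:iso} are values of the isotropic components of $\bff$.
    For $(\Lambda,\Lambda)$, the components $f_\wedge$ and $f_\pm$ are
    everywhere proportional to the listed triples, and they vanish outside the
    stated range of $n$. For $U'=E$, all the components are everywhere
    proportional to the listed triples. Components that are not listed vanish.
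  \item[(ii)] Suppose $(U,U')\ne(K,K)$. The symmetric parts of the traces of
    $\bff$ are multiples of a single form, and so are their trace-free skew
    parts. The coefficients needed below are in Table~\ref{tab:trace}. These
    forms do not vanish identically, apart from the symmetric one for
    $(\Lambda,E)$ and the skew one for $(\Lambda,\Lambda)$ with $n=3$.
  \item[(iii)] The triple $f_0$ is zero if $U\ne U'$. For $U=U'=\Lambda,K,E$ it
    is $\frac12\inp ts$ times
    \[
      (2,-2,-2-2c),\qquad(-1,1,1-2c),\qquad(1+c,-1-c,d),
    \]
    respectively, where $d=2n-2-4c$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use two sources of isotropic vectors. The first is the Lagrangian subspace
  $L$ spanned by the $u_i+u_{\bar i}$. On $L$ we may drop all bars and put
  $\varpi_r=0$. The second is the following observation. A tuple in the span of
  $u_1,u_{\bar1},\dots,u_r,u_{\bar r}$ is the projection of an isotropic tuple
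  in $E$ exactly when its Gram matrix for $\varpi_r$ has rank at most $2(n-r)$.
  We specify such isotropic tuples by their projections.

  \smallskip\emph{The pair $(\Lambda,\Lambda)$.} Take $t=\theta_{[123]}$ and
  $s=\theta_{[\bar1\bar2\bar3]}$, so $\inp ts=6$. With sums over
  $i,k\leqslant3$ and $\eta=\sum\theta_{i\bar i}$, we have
  \begin{gather*}
    \bff=\Bigl(\sum\theta_{\bar i\bar k[ik]},\ \
      -\sum\theta_{ik[\bar i\bar k]},\ \
      \eta\otimes(\varpi_3-2c\omega)-\sum\theta_{i\bar k[k\bar i]}\Bigr),\\
    \rho=(0,0,4\eta^a),\quad
    \tr_{13}\bff=2\bigl(-\eta^\top,-\eta,(1+c)\eta^\top\bigr),\quad
    \tr_{23}\bff=2\bigl(\eta^\top,\eta,(1+c)\eta\bigr).
  \end{gather*}
  Here $\eta^a=0$ exactly when $n=3$. We read off $f_{22}$ on $L$. Directly,
  $f_{31}=0$ and $f_\wedge=(-1,1,2)\,\varpi_3\wedge\varpi_3$, which is non-zero
  on some isotropic tuple exactly when $n\geqslant5$. The factor for $f_\pm$ is
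  twice
  \[
    \sum\theta_{\bar i}(x)(\theta_i\wedge\varpi_3)(x,y,z)
    =\sum\theta_i(x)(\theta_{\bar i}\wedge\varpi_3)(x,y,z);
  \]
  the two sides agree because $(\varpi_3\wedge\varpi_3)(x,x,y,z)=0$. This
  vanishes for $n=3$, when $\varpi_3=\omega$. For $n\geqslant4$ it equals $1$
  at $(u_1+u_{\bar1},u_2,u_{\bar2})$.

  \smallskip\emph{The pair $(\Lambda,K)$.} Take $t=\theta_{[123]}$ and
  $s=\theta_{\bar1[\bar1\bar2]}$. With $\eta=\theta_{3\bar1}$, we have
  \begin{gather*}
    \bff=\bigl(\theta_{\bar1\bar1[31]}-\theta_{\bar1\bar2[23]},\ \
      -\theta_{[23][\bar1\bar2]},\ \
      \eta\otimes(\varpi_2-2c\omega)-\theta_{1\bar1[3\bar1]}
      -\theta_{2\bar1[3\bar2]}\bigr),\\
    \rho=(0,0,-2\eta^a),\quad
    \tr_{13}\bff=\bigl(\eta^\top,\eta,(2+2c)\eta^\top\bigr),\quad
    \tr_{23}\bff=\bigl(2\eta^\top,-\eta,(2c-1)\eta\bigr).
  \end{gather*}
  We read off $f_{22}$, $f_{31}$ and $f_\pm$ on $L$. For $n\geqslant4$ we
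  evaluate $f_\wedge$ at $(u_2,u_3,u_{\bar1},u_{\bar2})$.

  \smallskip\emph{The pair $(K,K)$.} Take $t=\theta_{1[12]}$ and
  $s=\theta_{\bar1[\bar1\bar2]}$, so $\inp ts=2$. With $\eta=\theta_{1\bar1}$
  and $\chi=\theta_{1\bar1}+\theta_{2\bar2}$, we have
  \begin{equation}\label{eq:KK}
  \begin{gathered}
    \bff=\bigl(-\theta_{\bar1\bar2[12]},\ \ \theta_{12[\bar1\bar2]},\ \
      \eta\otimes(\varpi_2-2c\omega)\bigr),\qquad \rho=(0,0,2\chi^a),\\
    \tr_{13}\bff=\bigl((\chi-\eta)^\top,\chi-\eta,(2c-1)\eta^\top\bigr),\quad
    \tr_{23}\bff=\bigl(-\eta^\top,-\eta,(2c-1)\eta\bigr).
  \end{gathered}
  \end{equation}
  We read off $f_{22}$ on $L$, and evaluate $f_{31}$ at
  $(u_1+u_{\bar1}+u_{\bar2},u_2+u_{\bar1})$. For $n\geqslant3$ we also evaluate
  $f_{31}$ at $(u_1+u_{\bar1},u_{\bar1})$ and $f_\pm$ at
  $(u_1+u_{\bar1},u_2,u_{\bar2})$. For $n\geqslant4$ we evaluate $f_\wedge$ at
  $(u_1,u_2,u_{\bar1},u_{\bar2})$.

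  \smallskip\emph{The pairs $(U,E)$.} Let $s=s^\phi$ with
  $\phi=\omega(v,\cdot)$. Put $T=t(\cdot,\cdot,v)$, $T'=t(v,\cdot,\cdot)$ and
  $\tau=\tr_{12}t$. Then $t_{xij}s_{yij}=2T_{xy}$, and the three entries of
  $\bff$ are
  \begin{gather*}
    c\,\phi_xt_{yzw}-\phi_yt_{xzw}+\omega_{xy}T'_{zw},\qquad
    t_{xyz}\phi_w-t_{xyw}\phi_z-c\,T_{xy}\omega_{zw},\\
    t_{xyz}\phi_w-t_{xyw}\phi_z+2c\,\phi_yt_{xzw}
    +T_{xz}\omega_{yw}-T_{xw}\omega_{yz}-2c\,T_{xy}\omega_{zw}.
  \end{gather*}
  Their traces are
  \begin{align*}
    \rho&=\bigl(mT',\ \ 2\tau\phi,\ \ 2\tau\phi+2cT'+2T\bigr)^a,\\
    \tr_{13}\bff&=\bigl(T'+cT-\phi\tau,\ \ -T'+cT^\top-\tau\phi,\ \
      -T'-T+2cT^\top-\tau\phi+2c\,\phi\tau\bigr),\\
    \tr_{23}\bff&=\bigl(-T'-T+c\,\phi\tau,\ \ (1+c)T,\ \ -d\,T\bigr).
  \end{align*}
  For $U=\Lambda$ substitute $\tau=0$ and $T'=T=-T^\top$. For $U=K$ substitute
  $\tau=0$ and $T'=T^\top-T$. For $t=s^\psi$ put $\eta=\psi\phi$; then
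  $\tau\phi=m\eta$ and, modulo $\omega$, we have $T=\eta^\top-c\eta$ and
  $T'=\eta^\top-\eta$. The non-vanishing in (ii) is shown by $v=u_1$ with
  $t=\theta_{[123]}$ or $\theta_{1[12]}$, and by $\eta=\theta_{12}$. For (iii),
  use $\tr T'=0$ and $\tr T=-\tr(\phi\tau)=\frac12\inp ts$.

  On isotropic vectors all terms containing $\omega$ disappear. For $U=E$
  nothing remains. In the other two cases we obtain the listed triples, with
  the factors
  \begin{equation}\label{eq:units}
  \begin{array}{llll}
    U=\Lambda:&f_\wedge:\ \phi\wedge t,&f_\pm:\ 2\phi_xt_{xyz};\\
    U=K:&f_{22}:\ \phi_xt_{yxy}-\phi_yt_{xxy},&f_{31}:\ \phi_xt_{xxy},&
      f_\pm:\ \bigl(\phi\wedge t(x,\cdot,\cdot)\bigr)(x,y,z).
  \end{array}
  \end{equation}
  These are non-zero for the two tensors $t$ just used, on taking
  $\phi=\theta_4,\theta_1,\theta_2,\theta_1,\theta_3$ respectively.
\end{proof}

\begin{table}[tp]
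\centering
\resizebox{\textwidth}{!}{$
\begin{array}{lllcccc}
\toprule
(U,U')&\text{triples}&W&(3,3)&(H,H)&(3,H)&(H,3)\\
\midrule
(\Lambda,\Lambda)&f_{22}=(1,-1,1)&V^{22}&5&4&0\\
&&V^{22}S^4H&1&0&-2\\
&f_\wedge=(-1,1,2),\quad n\geqslant5&\Lambda^4_0E&-2&2&0\\
&f_+=(0,0,2),\ f_-=(1,1,0),\quad n\geqslant4&V^{211}S^2H&6&-12&0\\
\midrule
(\Lambda,K)&f_{22}=(1,2,1)&V^{22}&-1&1&0&0\\
&&V^{22}S^4H&-2&0&4&5\\
&f_\wedge=(-1,-2,2)&\Lambda^4_0E&4&5&0&0\\
&f_{31}=(1,0,-1)&V^{31}S^2H&1&5&2&-1\\
&f_+=(-1,0,1),\ f_-=(1,-2,1)&V^{211}S^2H&-5&-1&14&-13\\
\midrule
(K,K)&f_{22}=(-1,1,0)&V^{22}&-4&-2&0\\
&&V^{22}S^4H&-2&0&1\\
&f_\wedge=(-1,1,-1)&\Lambda^4_0E&-5&-4&0\\
&f_{31}=(-1,0,0)&V^{31}S^2H&0&-3&-3\\
&f_{31}=(0,0,1),\quad n\geqslant3&V^{31}S^2H&-1&-2&1\\
&f_+=(-1,-1,2),\ f_-=(-1,-1,0)&V^{211}S^2H&-10&-2&1\\
\midrule
(\Lambda,E)&f_\wedge=(1+c,-2,-2-2c)&\Lambda^4_0E&4&-1-3c&0&0\\
&f_+=(2c-2,0,4c),\ f_-=(1+c,2,2-2c)&V^{211}S^2H&12&-18-6c&0&12c-12\\
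\midrule
(K,E)&f_{22}=(1+c,1,1-2c)&V^{22}&1&2-3c&0&0\\
&&V^{22}S^4H&3c-1&0&2+3c&4\\
&f_{31}=(c-1,-1,2c-1)&V^{31}S^2H&1-2c&-4-c&5c-4&2c-4\\
&f_+=(c-1,3,3+2c),\ f_-=(-1-c,1,1+2c)&V^{211}S^2H&-3-6c&3c&15c&12-6c\\
\bottomrule
\end{array}$}
\caption{Isotropic components of $\bff$. The last four columns, labelled by
$(F,F')$, give the map of Lemma~\ref{lem:detect} for $W$, computed by dot
products with the triples of Lemma~\ref{lem:H}. For $U=U'$ the last column is
redundant.}
\label{tab:iso}
\end{table}

\begin{table}[tp]
\centering
\resizebox{\textwidth}{!}{$
\begin{array}{lllcccc}
\toprule
(U,U');\ \text{form}&\text{triples}&W&(3,3)&(H,H)&(3,H)&(H,3)\\
\midrule
(\Lambda,\Lambda);\ 4\eta&\rho=(0,0,1)&\LE&1&2&0\\
&\Delta^s=(-1,-1,0)&S^2ES^2H&4&-4&-1\\
&\Sigma^a=(0,0,0)&\LE S^2H&0&0&\frac32+3c\\
&\Delta^a=(1,-1,-1-c)&\LE S^4H&2+c&0&c-1\\
\midrule
(\Lambda,K);\ \eta&\rho=(0,0,-2)&\LE&-2&-4&0&0\\
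&\Delta^s=(-1,2,3)&S^2ES^2H&-2&2&-4&5\\
&\Sigma^a=(-3,0,-3)&\LE S^2H&-3&3&12c-9&-3-12c\\
&\Delta^a=(1,2,-1-4c)&\LE S^4H&2+4c&0&8+4c&1-4c\\
\midrule
(\Lambda,E);\ T&\rho=(m,0,2+2c)&\LE&4n&2n+3+3c&0&0\\
&\Sigma^a=(c-1,0,2c-2n)&\LE S^2H&4n-3-c&2n-2c&\frac12(9-14n+41c)&2n-6-14c\\
&\Delta^a=(3+c,-2-2c,2n-4-6c)&\LE S^4H&6+6c&0&0&6n-6c\\
\midrule
(K,E);\ T&\rho=(-2m,0,2-4c)&\LE&6-8n&6-4n-6c&0&0\\
&\Delta^s=(1+c,-1,2n-3-2c)&S^2ES^2H&-2c&2c&6-6n+5c&6n-6-4c\\
&\Sigma^a=(c-1,3,3-2n+2c)&\LE S^2H&3-2n+2c&8n-6-5c&12-10n+13c&8n-3-8c\\
&\Delta^a=(c-3,1-2c,2n-1-6c)&\LE S^4H&15c-6n-3&0&9c-6n&-6n-6c\\
\midrule
(E,E);\ \eta&\rho=(-2m,2m,2d)&\LE&4-12n&-4-12c&0\\
&\Delta^s=(2c-2n,2c-2n,0)&S^2ES^2H&8n-8c&8c-8n&2c-2n\\
&\Sigma^a=(2n-2,2-2n,0)&\LE S^2H&0&0&12n+3-33c-18c^2\\
&\Delta^a=(d',-d',-2(1+c)d)&\LE S^4H&-4n-8c-12c^2&0&2n+6-2c-6c^2\\
\bottomrule
\end{array}$}
\caption{Traces of $\bff$, as multiples of the symmetric or trace-free skew part
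of the form named on the left. The last four columns give the first map of
Lemma~\ref{lem:detect} for $W$, computed from the triples in the same block.
Here $m=2n-1-c$, $d=2n-2-4c$ and $d'=2n-4-4c-2c^2$.}
\label{tab:trace}
\end{table}

\section{Curvature and intrinsic torsion}
\label{sec:curv}

We begin with the invariant components. Write the $S^2H$-valued part of
$\widetilde R$ as $\frac12\sum_A\gamma_A\otimes\omega_A$, and put
\[
  \Gamma=\sum_A\inp{\gamma_A}{\omega_A}=-\tfrac12\sum_A\gamma_A(e_i,Ae_i),
  \qquad D=\inp{(\Nt_{e_i}\xi)_{e_j}e_i}{e_j},\qquad
  \nrm{}=\inp{\xi_{e_i}e_j}{\xi_{e_i}e_j}.
\]
Only $\xi_{EH}$ has a non-zero trace, so $D$ is a non-zero linear function of
$\Nt\xi_{EH}$ alone.

\begin{proposition}\label{prop:scal}
  On an almost quaternion-Hermitian manifold,
  \begin{align*}
    \scalq&=2n\Gamma+\nrm{33}+\nrm{K3}+\nrm{E3}-2\nrm{3H}-2\nrm{KH}-2\nrm{EH},\\
    3\scal&=2(n+2)\Gamma+8D+7\nrm{33}-2\nrm{K3}+(2n+3+2c)\nrm{E3}\\
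    &\qquad-2\nrm{3H}-2\nrm{KH}-(4n-2c)\nrm{EH}.
  \end{align*}
\end{proposition}

\begin{proof}
  The $\fm$-valued terms of \eqref{eq:R} do not affect \eqref{eq:ricq}, so
  \[
    \scalq=2n\Gamma-\sum_A\inp{\xi_{e_i}e_j}{\xi_{Ae_i}Ae_j}.
  \]
  By \eqref{eq:casimir}, the part of $\sum_Ap(Ah,Ak,l)$ symmetric in $k,l$ is
  $p_{hkl}-p_{khl}-p_{lhk}$. This is $-p$ on $S^3H$ and $2p$ on $H$, which
  gives the first formula.

  By Lemma~\ref{lem:sep}, $Q(t\otimes p,s\otimes q)(e_i,e_j,e_i,e_j)$ is the
  dot product $f_0\cdot\varphi_0$. Take the trace of \eqref{eq:structure} and
  use Lemmas~\ref{lem:ricci}(i), \ref{lem:H} and~\ref{lem:E}(iii). We get
  \begin{align*}
    3\scal-(1+2c)\scalq&=8D+(6-2c)\nrm{33}-(3+2c)\nrm{K3}+(2n+2)\nrm{E3}\\
    &\qquad+4c\nrm{3H}+4c\nrm{KH}-(4n-2-6c)\nrm{EH},
  \end{align*}
  and the second formula follows.
\end{proof}

As in \cite{MS}, the terms of \eqref{eq:structure} are regarded as independent
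tensors. Thus the contribution of $\Nt\xi_{UF}$ is that of the module
$\alt(\cV\otimes UF)$, and the contribution of $\xi_{UF}\odot\xi_{U'F'}$ is
that of the span of $Q(UF,U'F')$. For a square, polarisation shows that the
diagonal values of $Q$ have the same span.

\begin{theorem}\label{thm:main}
  Let $M$ be an almost quaternion-Hermitian manifold of dimension
  $4n\geqslant8$. Every component of $R$ outside $S^4E$ is a linear function of
  $\Gamma$, $\Nt\xi$ and $\xi\otimes\xi$.
  \begin{enumerate}
  \item[(i)] The terms that contribute to $\mathbb Ra+\mathbb Rb$ are exactly
    $\Gamma$, $\Nt\xi_{EH}$ and the six squares. The coefficient of each
    invariant below is a positive multiple of $2(n-1)\mu\,a+(2n+1)\nu\,b$, and
    is orthogonal to $\nu a-\mu b$.
    \[
    \begin{array}{ll@{\qquad}ll}
      \toprule
      &(\mu,\nu)&&(\mu,\nu)\\
      \midrule
      \Gamma&(2n+1,\ n-1)&D&(1,-1)\\
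      \nrm{33}&(5,-2)&\nrm{3H}&(-2,-1)\\
      \nrm{K3}&(1,5)&\nrm{KH}&(-2,-1)\\
      \nrm{E3}&(n^2+3n+1,\ -n^2-1)&\nrm{EH}&(1-3n-2n^2,\ 2n^2-3n-1)\\
      \bottomrule
    \end{array}
    \]
  \item[(ii)] The function $\Gamma$ enters no other component. The number of
    times that $\Nt\xi_{UF}$ or $\xi_{UF}\odot\xi_{U'F'}$ contributes to each of
    the remaining ten types is the number of ticks in Table~\ref{tab:main}.
  \end{enumerate}
\end{theorem}

\begin{table}[tp]
\centering
\resizebox{\textwidth}{!}{$
\begin{array}{lcccccccccc}
\toprule
&\LE&S^2ES^2H&\LE S^2H&V^{22}&\Lambda^4_0E&V^{31}S^2H&V^{211}S^2H&V^{22}S^4H
&\LE S^4H&S^4H\\
\midrule
\Nt\xi_{33}&  &  &\T&  &  &  &  &  &  &  \\
\Nt\xi_{K3}&  &\T&\T&  &  &\T&\T&\T&\T&  \\
\Nt\xi_{E3}&  &\T&\T&  &  &  &  &  &\T&\T\\
\Nt\xi_{3H}&\T&  &\T&  &\T&  &\T&  &  &  \\
\Nt\xi_{KH}&\T&\T&\T&\T&  &\T&\T&  &  &  \\
\Nt\xi_{EH}&\T&\T&\T&  &  &  &  &  &  &  \\
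\midrule
\xi_{33}\otimes\xi_{33}&\T_3&\T& &\T&\T_4& &\T_3&\T&\T_3&\T\\
\xi_{K3}\otimes\xi_{K3}&\T_2\T_2&\T\T_2& &\T&\T&\T_2&\T&\T&\T_2&\T\\
\xi_{E3}\otimes\xi_{E3}&\T&\T& & & & & & &\T&\T_3\\
\xi_{3H}\otimes\xi_{3H}&\T_3&\T& &\T&\T_4& &\T_3& & & \\
\xi_{KH}\otimes\xi_{KH}&\T_2\T_2&\T\T& &\T&\T&\T&\T& & & \\
\xi_{EH}\otimes\xi_{EH}&\T&\T& & & & & & & & \\
\midrule
\xi_{33}\odot\xi_{K3}&\T&\T&\T&\T&\T&\T&\T&\T&\T&  \\
\xi_{33}\odot\xi_{E3}&\T&  &\T&  &\T&  &\T&  &\T&  \\
\xi_{33}\odot\xi_{3H}&  &\T&\T_3&  &  &  &  &\T&\T_3&\T\\
\xi_{33}\odot\xi_{KH}&  &\T&\T&  &  &\T&\T&\T&\T&  \\
\xi_{33}\odot\xi_{EH}&  &  &\T&  &  &  &  &  &  &  \\
\xi_{K3}\odot\xi_{E3}&\T&\T&\T_2&\T&  &\T_2&\T&\T_3&\T&  \\
\xi_{K3}\odot\xi_{3H}&  &\T&\T&  &  &\T&\T&\T&\T_4&  \\
\xi_{K3}\odot\xi_{KH}&  &\T\T&\T&  &  &\T&\T&\T&\T_2&\T\\
\xi_{K3}\odot\xi_{EH}&  &\T&\T&  &  &\T&\T&\T&\T&  \\
\xi_{E3}\odot\xi_{3H}&  &  &\T&  &  &  &\T&  &\T&  \\
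\xi_{E3}\odot\xi_{KH}&  &\T&\T&  &  &\T&\T&\T&\T&  \\
\xi_{E3}\odot\xi_{EH}&  &\T&\T&  &  &  &  &  &\T&\T\\
\xi_{3H}\odot\xi_{KH}&\T&\T&\T&\T&\T&\T&\T&  &  &  \\
\xi_{3H}\odot\xi_{EH}&\T&  &\T&  &\T&  &\T&  &  &  \\
\xi_{KH}\odot\xi_{EH}&\T&\T&\T&\T&  &\T&\T&  &  &  \\
\bottomrule
\end{array}$}
\caption{Contributions to the curvature, from Theorem~\ref{thm:main}(ii). Two
ticks mean that both copies of the module are reached independently. A tick
$\T_k$ is absent when $n=k$. Rows and columns involving a zero module are to be
ignored: $\Lambda^3_0E=V^{211}=0$ for $n=2$, and $\Lambda^4_0E=0$ for
$n\leqslant3$.}
\label{tab:main}
\end{table}

\begin{proof}
  Part (i) follows from Lemma~\ref{lem:ricci}(iii) and
  Proposition~\ref{prop:scal}: the pair $(\mu,\nu)$ is a positive multiple of
  the pair of coefficients in $(\scalq+\scal,\ \scalq-\scal)$. The other
  components outside $S^4E$ are obtained by applying $\Pi$ or $\lambda$ to
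  \eqref{eq:structure}, which does not contain $\Gamma$. It remains to evaluate
  the maps of Lemma~\ref{lem:detect}. As they are equivariant, we may do this
  on generators.

  \smallskip\emph{Derivative terms.} Here there is a single product
  $f\otimes\varphi$, with $f=\phi\otimes t$ and $\varphi=\beta\otimes p$. We
  take $p$ to be the highest weight vector used in Lemma~\ref{lem:H}. The
  coefficients of $(\varphi_0,\varphi_\epsilon,\varphi_2,\varphi_4)$ are
  $(0,-1,-1,1)$ for $F=S^3H$ and $(-3,-2,4,0)$ for $F=H$. In the notation of
  the last case of Lemma~\ref{lem:E}, we have $\tr_{12}f=-T'$, $\tr_{13}f=T$
  and $\tr_{23}f=\phi\tau$. With the factors of \eqref{eq:units} and
  Table~\ref{tab:trace}, this gives
  \[
  \begin{array}{ccccccccccc}
    \toprule
    U&f_{22}&f_{31}&f_\wedge&f_+&f_-&\rho&\Delta^s&\Sigma^a&\Delta^a&f_0\\
    \midrule
    \Lambda&0&0&1&2&1&-1&0&1&1&0\\
    K&1&1&0&1&-1&2&1&1&1&0\\
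    E&0&0&0&0&0&2&2-2n&-2n&2n-2-2c&\tr T\\
    \bottomrule
  \end{array}
  \]
  and $\Sigma^s=0$ for $U=\Lambda$. For each $U$ the symmetric parts of the
  traces are proportional, as are the trace-free skew parts. So there are no
  double ticks, and the seven unambiguous types can be read off. For
  $UF=33,K3,E3,3H,KH,EH$ in turn, the ambiguous types give
  \[
  \begin{array}{lcccccc}
    \LE S^2H:&-\frac52,&-1,&3+2c,&4,&-2,&12n-12-8c;\\
    \LE S^4H:&0,&3,&2n-2c,&0,&0,&0;\\
    V^{211}S^2H:&0,&-3,&0,&-12,&6,&0.
  \end{array}
  \]

  \smallskip\emph{Quadratic terms.} By Lemma~\ref{lem:sep}, each product in
  Lemma~\ref{lem:detect} becomes a dot product of a triple from
  Lemma~\ref{lem:E} with one from Lemma~\ref{lem:H}. The results are on the
  right of Tables~\ref{tab:iso} and~\ref{tab:trace}. For example, the entry for
  $\xi_{33}\odot\xi_{3H}$ in $V^{211}S^2H$ is
  \[
    (0,0,2)\cdot(3,0,1)-2\,(1,1,0)\cdot(-1,2,-3)=0 .
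  \]
  For $S^4H$ only $U=U'$ matters. For $U=\Lambda,K,E$ the products
  $f_0\cdot\varphi_4$ are
  \[
    6+2c,\quad 2c-3,\quad 4-2n+6c\quad\text{for }(3,3);\qquad
    2c,\quad 2c,\quad 1-2n+3c\quad\text{for }(3,H).
  \]
  Each of these expressions, and each non-zero entry of the two tables, has
  constant sign or is monotone for $n\geqslant2$. The only integer zeros are
  \[
    1-2c,\ \ 3-2n+2c\quad(n=2);\qquad 3c-1,\ \ 4-2n+6c\quad(n=3);\qquad
    1-4c\quad(n=4).
  \]
  Together with the vanishing factors for $(\Lambda,\Lambda)$ in
  Lemma~\ref{lem:E}, they account for the subscripts outside the pair $(K,K)$.

  A non-zero value proves a tick. A zero entry means that the map vanishes
  identically, by Lemmas~\ref{lem:H} and~\ref{lem:E}, with one exception. This
  is $\xi_{K3}\otimes\xi_{K3}$ in $V^{31}S^2H$, which involves only the third
  entry of $\bff$ in \eqref{eq:KK}. That entry is zero for $n=2$, while the
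  second evaluation gives a tick for $n\geqslant3$. By Lemma~\ref{lem:E}(ii),
  double ticks can occur only for $(K,K)$.

  Finally, consider the traces for $(K,K)$. From \eqref{eq:KK},
  \begin{align*}
    \Sigma^s&=(1,1,0)\chi^s+(-2,-2,4c-2)\eta^s,&\Delta^s&=(1,1,0)\chi^s,\\
    \Sigma^a&=(-1,1,0)\chi^a+(2,-2,0)\eta^a,&
    \Delta^a&=(-1,1,0)\chi^a+(0,0,2-4c)\eta^a,
  \end{align*}
  and $\rho=(0,0,2)\chi^a$. The maps of Lemma~\ref{lem:detect} take the values
  \[
  \begin{array}{lccc}
    \toprule
    &(3,3)&(H,H)&(3,H)\\
    \midrule
    \LE&2\chi^a&4\chi^a&0\\
    &-4\chi^a+(2-4c)\eta^a&-2\chi^a+(4-8c)\eta^a&0\\
    S^2ES^2H&-4\chi^s&4\chi^s&\chi^s\\
    &(2-4c)\eta^s&6\chi^s-(8+8c)\eta^s&3\chi^s+(4c-8)\eta^s\\
    \LE S^2H&0&0&3\chi^a+12c\,\eta^a\\
    \LE S^4H&-4\chi^a-(2-4c)\eta^a&0&-\chi^a-(2-4c)\eta^a\\
    \bottomrule
  \end{array}
  \]
  The forms $\chi^s$ and $\eta^s$ are independent. So are $\chi^a$ and $\eta^a$
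  for $n\geqslant3$. For $n=2$ we have $\chi^a=0$, $\eta^a\ne0$ and $2-4c=0$.
  This gives the remaining entries.
\end{proof}

The first three parts of the next corollary were stated in \cite{MS} and are
unaffected by the corrections. The last comes from one of the exceptions for
$n=2$. It recovers a result of Witt \cite{Wi}, see also \cite{Fo}.

\begin{corollary}
  The curvature has no component
  \begin{enumerate}
  \item[(i)] in $U^{22}S^4H$, if $\xi\in(\Lambda^3_0E+K+E)H$;
  \item[(ii)] in $V^{22}$, $\Lambda^4_0E$, $V^{31}S^2H$, $V^{211}S^2H$ or
    $V^{22}S^4H$, if $\xi\in E(S^3H+H)$;
  \item[(iii)] in $V^{31}S^2H$, if $\xi\in\Lambda^3_0E(S^3H+H)$;
  \item[(iv)] in $\LE$, if $n=2$ and $\xi\in KS^3H$.\qed
  \end{enumerate}
\end{corollary}

\begin{remark}
  Our contributions are the ones considered in \cite[Theorem~6.10]{MS}. The
  second part of that theorem uses the map $\Pi$, there called $\pi_2$. The
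  first part uses particular formul\ae\ for the Ricci tensors. The formula for
  $\LE S^2H$ is $\lambda$ applied to \eqref{eq:structure}. This is immediate
  for the derivative terms. By \eqref{eq:m}, $\lambda(Q(\xi,\xi))$ is the
  $\fm$-component of
  \begin{multline*}
    \inp{\xi_Xe_i}{\xi_{e_i}Y}+3\inp{\xi_XY}{\xi_{e_i}e_i}
    +4\inp X{\xi_{\xi_{e_i}Y}e_i}
    +\sum_A\bigl(\inp X{\xi_{\xi_{e_i}Ae_i}AY}
    +\inp{\xi_{e_i}X}{\xi_{Ae_i}AY}\bigr)\\
    -\sum_A\bigl(\inp{\xi_Xe_i}{\xi_{Ae_i}AY}+\inp{\xi_XAY}{\xi_{e_i}Ae_i}
    +2c\inp{\xi_Xe_i}{\xi_{AY}Ae_i}\bigr),
  \end{multline*}
  which agrees with \cite{MS} term by term.

  For the trivial type and the unambiguous types there is only one valid
  equivariant formula. Indeed, the difference of two such formul\ae\ is a
  universal identity $k\Gamma+\ell(\Nt\xi)+q(\xi)=0$, with $\ell$ linear and
  $q$ quadratic. Quaternionic projective space gives $k=0$. Now realise any
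  $R\in\cR$ as the curvature of a metric at a point $o$. Take a radially
  parallel orthonormal frame, rotate it by $\exp\kappa$, where $\kappa$ is an
  $\fm$-valued function vanishing at $o$, and use the resulting $G$-structure.
  Then $\xi_o$ is minus the differential of $\kappa$, so it is arbitrary. When
  $\xi_o=0$ we have $\alt(\Nt\xi)=\pi R$ at $o$, and the Hessian of $\kappa$
  makes the symmetric part of $\Nt\xi$ arbitrary. Hence $\ell$ vanishes on
  $\alt^{-1}(\pi\cR)$, which contains the whole isotypic component in question.
  So $\ell=0$, and then $q=0$.
\end{remark}

\begin{remark}\label{rem:diff}
  Apart from the exceptions for $n\leqslant4$, Theorem~\ref{thm:main} differs
  from Tables 6.2 and 6.3 of the arXiv version of \cite{MS} as follows.
  \begin{enumerate}
  \item[(i)] The terms $\Nt\xi_{33}$ and $\Nt\xi_{3H}$ do not contribute to
    $S^2ES^2H$. In fact $E\otimes\Lambda^3_0E$ does not contain $S^2E$.
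  \item[(ii)] The terms $\Nt\xi_{33}$ and $\xi_{33}\odot\xi_{EH}$ contribute
    neither to $V^{211}S^2H$ nor to $\LE S^4H$, and $\xi_{33}\odot\xi_{3H}$ does
    not contribute to $V^{211}S^2H$. For the first term this can be seen
    directly: $\xi_{33}$ is a three-form, so $\alt(\Nt\xi_{33})$ is orthogonal
    to $\cR$ by the Bianchi identity.
  \item[(iii)] The squares of $\xi_{K3}$ and $\xi_{KH}$ do contribute to
    $V^{211}S^2H$.
  \item[(iv)] The term $\xi_{K3}\odot\xi_{E3}$ contributes to $\LE$, and
    $\xi_{KH}\odot\xi_{EH}$ contributes to $S^2ES^2H$. Both ticks are present in
    the Ricci table \cite[Table~6.1]{MS}.
  \item[(v)] The scalar directions for the squares of $\xi_{K3}$, $\xi_{3H}$,
    $\xi_{KH}$ and $\xi_{EH}$ are those given in Theorem~\ref{thm:main}(i).
  \end{enumerate}
  All other entries agree.
\end{remark}

\end{document}
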